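# A maximum-principle proof of Courtade's splitting theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Courtade characterized the probability measures on $\mathbb R^n$ that split into independent parts along a random orthogonal decomposition. We give a short elementary proof of the whole theorem, in the strong form that has no moment hypothesis. We compare the characteristic function $\varphi$ of the measure with the characteristic function $\psi$ of the expected product measure, at the point nearest the origin where $|\varphi-\psi|/|x|^2$ is largest. This one comparison gives Gaussianity, independence of the factors, and almost sure splitting.

## 1. The theorem

Identify a subspace $E\subset\mathbb R^n$ with the orthogonal projection $P$ onto it, and always write $Q=I-P$. Fix a Borel probability measure $\xi$ on the compact set of these projections, and let $S$ be its support. For a probability measure $\mu$ on $\mathbb R^n$, let $\mu_E$ be its marginal on $E$. Gaussian measures may be degenerate.

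Following Courtade [1], put
$$\chi(x)=\int\min\{|Px|,|Qx|\}\,d\xi(P).$$
The integrand is continuous in $P$, so $\chi(x)=0$ exactly when $Px\in\{0,x\}$ for every $P\in S$. Thus $\chi^{-1}(0)$ is the union of the joint eigenspaces
$$\{x: Px=\varepsilon(P)x\ \text{ for all }P\in S\},\qquad \varepsilon:S\to\{0,1\}.$$
Distinct joint eigenspaces are orthogonal, since for some $P$ one lies in its range and the other in its kernel. List the nonzero ones as $E_1,\dots,E_m$, where possibly $m=0$. This representation of $\chi^{-1}(0)$ as a union of mutually orthogonal subspaces is unique, because a subspace contained in such a union lies in a single member. So $E_1,\dots,E_m$ are the *independent subspaces* of [1], and
$$E_0=(E_1\oplus\dots\oplus E_m)^\perp$$
is the *dependent subspace*. Write $x_j$ for the component of $x$ in $E_j$. The description above has two immediate consequences.

**(A)** For $P\in S$, each of $P$ and $Q$ acts as $0$ or $I$ on each of $E_1,\dots,E_m$. Being symmetric, they also preserve $E_0$.

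**(B)** If $x\neq0$ lies in none of $E_1,\dots,E_m$, then with positive $\xi$-probability both $Px$ and $Qx$ are nonzero.

**Theorem.** *For a Borel probability measure $\mu$ on $\mathbb R^n$, the following are equivalent.*

1. *$\mu=\mu_E\otimes\mu_{E^\perp}$ for $\xi$-almost every $E$.*
2. *$\mu=\mu_{E_0}\otimes\mu_{E_1}\otimes\dots\otimes\mu_{E_m}$, where $\mu_{E_0}$ is Gaussian and its covariance $\Sigma$, viewed as an $n\times n$ matrix, satisfies $P\Sigma Q=0$ for $\xi$-almost every $P$.*
3. *$\mu=\int\mu_E\otimes\mu_{E^\perp}\,d\xi(E)$ and $\int\log(1+|x|)\,d\mu_{E_0}(x)<\infty$.*
4. *$\mu=\int\mu_E\otimes\mu_{E^\perp}\,d\xi(E)$.*

## 2. Earlier proofs, and what is new

The equivalence of 1, 2 and 3 is Theorem 1 of Courtade [1]. His proof has two separate parts.

- For $1\Rightarrow2$ he follows Valdimarsson [5]. He reduces to finitely many subspaces, convolves with a Gaussian, and separates variables in the log-density. He then identifies the Gaussian factor using a tail theorem, a gradient bound for smoothed densities, and the Fourier transform of tempered distributions.
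- For $3\Rightarrow1$ he contracts the independent directions, smooths, and analyzes equality in the concavity and subadditivity of Shannon entropy. The logarithmic moment makes the entropy finite, and his Question 1 asks whether it is automatic.

Zhao [6] answered that question. He obtains second and fourth moments by a radial truncation, after which Courtade's theorem applies. The equivalence with statement 4 is therefore his.

Li and Huang [3, Lemma 2.3] use third derivatives and commutators to classify the $C^3$ functions whose Hessians commute with every $P\in S$. Zhao [6] has a parallel argument for cumulants. Together with Gaussian smoothing and deconvolution, this shortens $1\Rightarrow2$. It starts from exact splitting, so it does not replace the entropy argument. Both papers use the joint eigenspaces of Section 1.

The simplest route I know from the literature thus combines an entropy argument for $3\Rightarrow1$ with a Hessian rigidity argument for $1\Rightarrow2$, and adds a moment bound for $4\Rightarrow3$.

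**What is new here is the proof.** We show $4\Rightarrow2$ directly, and a single maximum principle (Step 3) replaces both the entropy argument and the rigidity argument. We use no densities, smoothing, entropy, or reduction to finitely many subspaces. Beyond basic integration and linear algebra, we need only two textbook facts: a characteristic function determines its law, and a square-integrable random vector $Y$ satisfies
$$\mathbb E e^{i\langle x,Y\rangle}=1+i\,\mathbb E\langle x,Y\rangle-\tfrac12\mathbb E\langle x,Y\rangle^2+o(|x|^2)\qquad(x\to0).$$

The quotient $|\varphi-\psi|/|x|^2$, and the fact that energy-conserving collisions do not increase its supremum, come from the kinetic theory of Maxwell molecules; see Gabetta, Toscani and Wennberg [2] and Toscani and Villani [4]. Our two observations are these:

- A maximizer of least norm must lie in an independent subspace.
- It suffices to maximize over finitely many translates of $E_0$, so the factors on $E_1,\dots,E_m$ need no moments.

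Step 1 below is a radial truncation, as in Zhao's approach, finished by the Paley–Zygmund argument. I claim no novelty for that step, and prove it in full.

## 3. Proof

Let $X,X'\sim\mu$ and $P\sim\xi$ be independent, with $P$ taking values in $S$. Let $\varphi(x)=\mathbb E e^{i\langle x,X\rangle}$. For a fixed subspace $E$ with projection $P$, the measure $\mu_E\otimes\mu_{E^\perp}$ is the law of $PX+QX'$, and its characteristic function is $\varphi(Px)\varphi(Qx)$.

### The easy implications

Under 2, with $b$ the mean of $\mu_{E_0}$,
$$\varphi(x)=e^{i\langle b,x\rangle-\frac12\langle\Sigma x,x\rangle}\prod_{j=1}^m\varphi(x_j).$$
For almost every $P$, each factor $f$ on the right satisfies $f(x)=f(Px)f(Qx)$ for all $x$. For the Gaussian factor this follows from $P\Sigma Q=0$, and for the others from (A). Hence $2\Rightarrow1$.

The implications $1\Rightarrow4$ and $3\Rightarrow4$ are trivial. Gaussian measures have a logarithmic moment, so we also get $2\Rightarrow3$.

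It remains to prove $4\Rightarrow2$. Statement 4 says that
$$X\overset{d}{=}PX+QX',\qquad\text{equivalently}\qquad\varphi(x)=\mathbb E\big[\varphi(Px)\varphi(Qx)\big].\tag{i}$$
Let $Y,Y'$ be the components of $X,X'$ in $E_0$. By (A), projecting onto $E_0$ gives
$$Y\overset{d}{=}PY+QY'.\tag{ii}$$

### Step 1. $Y$ is square-integrable

We may assume $E_0\ne\{0\}$. By (B) and compactness,
$$c=\min_{u\in E_0,\ |u|=1}\mathbb E\big[|Pu|^2|Qu|^2\big]>0.$$
Fix $t>0$ and put $h(y)=1-e^{-t|y|^2}$. Concavity of $s\mapsto1-e^{-ts}$ gives $h(Py)\ge h(y)|Py|^2/|y|^2$ for $y\neq0$, and likewise for $Q$. This proves the first inequality in
$$c\,\mathbb E\big[h(Y)^2\big]\le\mathbb E\big[h(PY)h(QY)\big]=\mathbb E\big[h(PY)h(QY')\big]\le\big(\mathbb E h(Y)\big)^2.\tag{iii}$$
For the equality, expand both sides using
$$h(v)h(w)=h(v)+h(w)-h(v+w)\qquad(v\perp w).$$
The expectations agree term by term, the last ones by (ii). The final inequality holds because $h(PY)h(QY')\le h(Y)h(Y')$.

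Choose $R$ with $\Pr(|Y|>R)\le c/4$. By Cauchy–Schwarz and (iii),
$$\mathbb E h(Y)\le tR^2+\Big(\tfrac c4\,\mathbb E\big[h(Y)^2\big]\Big)^{1/2}\le tR^2+\tfrac12\,\mathbb E h(Y).$$
So $\mathbb E h(Y)/t\le2R^2$. Letting $t\downarrow0$, Fatou's lemma gives $\mathbb E|Y|^2\le2R^2$.

### Step 2. The candidate product measure

Let $b$ and $\Sigma$ be the mean and covariance of $Y$. By (ii), $Y-b$ has the law of $P(Y-b)+Q(Y'-b)$. Hence
$$\Sigma=\mathbb E[P\Sigma P+Q\Sigma Q],\qquad\text{that is,}\qquad\mathbb E[P\Sigma Q+Q\Sigma P]=0.$$
Multiply by $\Sigma$ and take the trace:
$$0=2\,\mathbb E\operatorname{tr}(\Sigma P\Sigma Q)=2\,\mathbb E\|P\Sigma Q\|_{\mathrm{HS}}^2.$$
Thus $P\Sigma Q=0$ almost surely, and the measure
$$\nu=N(b,\Sigma)\otimes\mu_{E_1}\otimes\dots\otimes\mu_{E_m}$$
satisfies 2. By $2\Rightarrow1$, its characteristic function $\psi$ satisfies $\psi(x)=\psi(Px)\psi(Qx)$ almost surely. We finish by showing that $\mu=\nu$.

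### Step 3. The maximum principle

Put $\Delta=|\varphi-\psi|$. Both $\varphi$ and $\psi$ solve (i) and have modulus at most $1$, so
$$\Delta(x)\le\mathbb E\big[\Delta(Px)+\Delta(Qx)\big].\tag{iv}$$
The marginals of $\mu$ and $\nu$ on $E_1,\dots,E_m$ coincide, and their marginals on $E_0$ have the same mean and covariance. Therefore
$$\Delta=0\ \text{ on each of }E_1,\dots,E_m,\qquad \Delta(x)=o(|x|^2)\ \text{ as }x\to0\text{ in }E_0.\tag{v}$$

Suppose that $\Delta(z)>0$ for some $z\in\mathbb R^n$, and let
$$F=\big\{x\in\mathbb R^n:\ x_j\in\{0,z_j\}\ \text{ for }j=1,\dots,m\big\}.$$
This set contains $0$ and $z$. It is a finite union of translates of $E_0$, so it is closed and coincides with $E_0$ near the origin. By (A), both $P$ and $Q$ map $F$ into itself.

By (v), the function $\Delta(x)/|x|^2$, given the value $0$ at the origin, is continuous on $F$. It tends to $0$ at infinity because $\Delta\le2$. Hence it attains a maximum $M>0$ on $F$, and the set of maximizers is compact. **Let $x$ be a maximizer of least norm.**

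We always have $\Delta(Px)\le M|Px|^2$ and $\Delta(Qx)\le M|Qx|^2$. Since $\Delta(x)>0$, the vector $x$ is nonzero and, by (v), lies in none of $E_1,\dots,E_m$. So by (B), with positive probability $0<|Px|<|x|$. On that event $\Delta(Px)<M|Px|^2$, by the choice of $x$. Now (iv) gives
$$M|x|^2=\Delta(x)\le\mathbb E\big[\Delta(Px)+\Delta(Qx)\big]<M\,\mathbb E\big[|Px|^2+|Qx|^2\big]=M|x|^2,$$
a contradiction. Hence $\varphi=\psi$, so $\mu=\nu$, and 2 holds. $\qquad\blacksquare$
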